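\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{{\rm d}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{A Convergent Perturbation Approach for Classical Spinning Particle Dynamics and the Transition to Chaos at Second Order in Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spin expansion of the Mathisson-Papapetrou-Dixon (MPD) equations is put into a form that determines every order by quadratures and converges with an explicit error bound.
It is then used to obtain, in closed form, the second-order evolution of R\"udiger's spin invariant about every eccentric bound equatorial geodesic of Kerr space-time, for any spin orientation and any spin-induced quadrupole coefficient $\kappa$.
Unless $\kappa$ has the black hole value $1$, every resonance between twice the spin precession frequency and the radial frequency carries a secular term that no redefinition of the invariant can remove.
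In Schwarzschild space-time the splitting of the separatrix is evaluated in elementary functions and is shown never to vanish identically for $\kappa\ne1$.
This proves that the untruncated pole-dipole equations contain a Smale horseshoe for every sufficiently small non-zero spin, as do their conservative multipole extensions with $\kappa\neq1$.

\medskip\noindent
{\bf Keywords:} classical spinning particles $\cdot$ perturbation approach $\cdot$ resonances $\cdot$ chaos
\end{abstract}

\section{Introduction}
\label{sec:1}

A compact object in orbit around a much heavier black hole is deflected from geodesic motion by the coupling of its spin to the curvature.
The deflection is small, but the systems targeted by space-based gravitational wave detectors complete many thousands of orbits.
It is therefore important to know how far an expansion in the spin can be trusted, and whether the motion it describes remains regular.

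The governing equations are due to Mathisson \cite{Mathisson}, Papapetrou \cite{Papapetrou} and Dixon \cite{Dixon}.
Building on the first-order scheme of Chicone, Mashhoon and Punsly \cite{Chicone}, Singh \cite{Singh} expanded them formally to all orders in the spin and derived first-order momentum and spin components for a general background.
He expected the series to converge rapidly for a small M{\o}ller radius, and suggested that it could help to locate the transition to chaos.
Neither point was established there.

Much has been learned since.
At linear order, R\"udiger's invariants \cite{Rudiger} make the motion in Kerr space-time integrable, and analytic solutions are available \cite{Piovano,Skoupy}.
Equatorial motion with aligned spin in Schwarzschild space-time has been reduced to a single radial equation at all orders \cite{Feng}.
At second order, Comp\`ere, Druart and Vines \cite{CDV} extended the invariants to a body with the quadrupole coefficient $\kappa=1$ of a black hole, which is then integrable to that order \cite{Ramond1,RID}.
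For $\kappa\ne1$ they found no extension within their ansatz.
Most recently, Ramond \cite{Ramond2} continued the black hole case to fourth order and formulated a test that needs no ansatz, based on Poincar\'e's resonant averages.
Evaluated numerically on selected orbits, it shows an obstruction at second order for $\kappa=2$, and at fifth order for any conservative body.

The evidence for chaos itself is also numerical.
Suzuki and Maeda \cite{Suzuki} observed it in Schwarzschild space-time above a critical spin, and later studies found it at much smaller values \cite{Verhaaren,Zelenka,Yuan}.
Zelenka {\em et al.} \cite{Zelenka} traced the resonances they observed to terms quadratic in the spin.
The closest analytic work is that of Kao and Cho \cite{Kao}, who applied Melnikov's method \cite{Melnikov} with the spin terms treated as a prescribed forcing of the radial motion, and computed the resulting integral numerically for four orbits.
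A proof for the full equations does not appear to have been given.

This paper first replaces the formal scheme of \cite{Singh} by a convergent one (Theorem~\ref{th:1}), using classical tools.
Its main results follow.
Theorem~\ref{th:2} gives the complete second-order evolution of R\"udiger's spin invariant about eccentric equatorial Kerr geodesics.
In particular, it evaluates the resonant averages on these orbits exactly and shows that none vanishes for $\kappa\ne1$.
Theorem~\ref{th:3} proves that the untruncated equations in Schwarzschild space-time are chaotic for arbitrarily small spin.
Units with $G=c=1$ and signature $+2$ are used, with $(A\wedge B)^{\mu\nu}=A^\mu B^\nu-A^\nu B^\mu$.

\section{Mathisson-Papapetrou-Dixon (MPD) Equations}
\label{sec:2}

\paragraph{Equations of Motion:}
In the pole-dipole approximation, the momentum $P^\mu$ and spin tensor $S^{\mu\nu}$ along a worldline with tangent $u^\mu=\dd x^\mu/\dd\tau$ obey
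\begin{equation}
\frac{DP^\mu}{\dd\tau}=-\frac12R^\mu{}_{\nu\alpha\beta}\,u^\nu S^{\alpha\beta},\qquad
\frac{DS^{\alpha\beta}}{\dd\tau}=(P\wedge u)^{\alpha\beta}.
\label{MPD}
\end{equation}

\paragraph{Supplementary Equations:}
The worldline and its parameter are fixed as in \cite{Singh} by
\begin{equation}
S^{\alpha\beta}P_\beta=0,\qquad P\cdot u=-m,
\label{SSC}
\end{equation}
where $m^2=-P\cdot P$.
Let $s^2=\frac12S_{\mu\nu}S^{\mu\nu}$.
The state of the particle is $(x,U,n)$, where $U=P/m$ and $n$ is the unit spin vector orthogonal to $U$.
In a positively oriented orthonormal frame $(U,f_1,f_2,f_3)$,
\begin{equation}
S=sN,\qquad N=n_1\,f_2\wedge f_3+n_2\,f_3\wedge f_1+n_3\,f_1\wedge f_2 .
\label{N}
\end{equation}
The expansion parameter is the M{\o}ller radius $\rho=s/m$.

\paragraph{Higher Multipole Moments:}
A rotating body also has a spin-induced quadrupole, with potential energy $-\kappa s^2\,\mathcal E(n,n)/2m$, where $\mathcal E_{\mu\nu}=R_{\mu\alpha\nu\beta}U^\alpha U^\beta$.
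In vacuum the equations of motion then read \cite{CDV}
\begin{equation}
\begin{gathered}
u=U+O(\rho^2),\qquad
\frac{DU^\mu}{\dd\tau}=-\frac\rho2R^\mu{}_{\nu\alpha\beta}U^\nu N^{\alpha\beta}+O(\rho^2),\\
\frac{Dn}{\dd\tau}=\Big(n\cdot\frac{DU}{\dd\tau}\Big)U+\kappa\rho\;n\times\mathcal En+O(\rho^2).
\end{gathered}
\label{model}
\end{equation}
In Sections~\ref{sec:4} and \ref{sec:5}, a {\em model} is any system of the form (\ref{model}), with its remainders retained, that has the following two properties.
First, it is smooth in the state and in $\rho$, and is invariant under the isometries of the background.
Second, it exactly conserves $s$, a scalar mass $m_0=m[1+O(\rho^2)]$, and Dixon's charge for each Killing vector $\zeta$,
\begin{equation}
\frac1{m_0}\Big(P\cdot\zeta+\frac12S^{\mu\nu}\nabla_\mu\zeta_\nu\Big)
=U\cdot\zeta+\frac\rho2N^{\mu\nu}\nabla_\mu\zeta_\nu+O(\rho^2),
\label{charge}
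\end{equation}
where now $\rho=s/m_0$.
The exact equations (\ref{MPD})--(\ref{SSC}) form a model with $\kappa=0$ and $m_0=m$.
For other $\kappa$, these conservation laws hold whenever the multipoles derive from a covariant potential \cite{Vines,Ramond2}.

\section{Perturbation Approach to MPD Equations}
\label{sec:3}

\subsection{Formalism}

\paragraph{Co-moving Frame:}
It is convenient to regard (\ref{MPD}) as a flow of orthonormal frames, an idea that goes back to K\"unzle \cite{Kunzle}.
Let $e_0=U$ and
\begin{equation}
\frac{De_0}{\dd\tau}=\alpha_ie_i,\qquad \frac{De_i}{\dd\tau}=\alpha_ie_0 ,
\label{frame}
\end{equation}
with $e_3=n$ initially.
Since $S$ is orthogonal to $e_0$ and $P\wedge u$ has no purely spatial components, the frame components of $S$ are constant.
Hence $S=s\,e_1\wedge e_2$ for all $\tau$, with constant $s$.
Writing $u=e_0+V$, the spin equation becomes $s\,e_0\wedge(\alpha_1e_2-\alpha_2e_1)=m\,e_0\wedge V$, so that
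\begin{equation}
u=e_0+\rho\,(\alpha_1e_2-\alpha_2e_1).
\label{u}
\end{equation}
The spatial part of the momentum equation is $\alpha_i=-\rho\,(R_{i012}+R_{ij12}V_j)$.
With $\Delta=1+\rho^2R_{1212}$, its solution is
\begin{equation}
\begin{gathered}
\alpha_1=-\frac{\rho R_{1012}}\Delta,\qquad \alpha_2=-\frac{\rho R_{2012}}\Delta,\\
\alpha_3=-\rho R_{3012}+\rho^2\,(R_{3112}\,\alpha_2-R_{3212}\,\alpha_1).
\end{gathered}
\label{alpha}
\end{equation}
The time component makes $\dd m/\dd\tau$ proportional to $\alpha_1V_1+\alpha_2V_2=0$.
Wherever $\Delta\ne0$, the MPD equations are thus equivalent to (\ref{frame})--(\ref{alpha}), with $P=me_0$ and $S=s\,e_1\wedge e_2$.
The ``radiative corrections'' to the mass and spin in \cite{Singh} reflect only the choice of initial data, and they vanish at every order in this form.

\paragraph{Recursion:}
In co-ordinates, (\ref{frame})--(\ref{alpha}) is a system $\dd y/\dd\tau=X(y,\rho)$ for $y=(x^\mu,e_A^\mu)$, with $X$ rational in $\rho$.
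Fix $y(0)$ and put $y=\sum_j\rho^jy_j$, so that $y_0$ is a geodesic with a parallel frame.
Let $G(\tau,\tau')$ be the propagator of the linear equation with matrix $\partial_yX(y_0,0)$, which consists of the geodesic deviation equation and a quadrature for the frame.
Collecting powers of $\rho$ gives
\begin{equation}
y_j(\tau)=\int_0^\tau G(\tau,\tau')\;[\rho^j]\,X\Big(\sum_{k<j}\rho^ky_k(\tau'),\,\rho\Big)\,\dd\tau' ,\qquad j\ge1,
\label{recursion}
\end{equation}
where $[\rho^j]$ extracts the coefficient of $\rho^j$.
This includes the change in the curvature caused by the displacement of the worldline.

\paragraph{Convergence:}
The argument is Poincar\'e's for analytic dependence on a parameter.
Suppose that the metric is analytic in a chart containing the geodesic for $0\le\tau\le T$.
Choose $d,\rho_1,K_1,K_2>0$ such that $X$ is holomorphic for complex $|y-y_0(\tau)|\le d$ and $|\rho|\le\rho_1$, and satisfies there
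\[
|X(y,\rho)-X(y_0,0)-\partial_yX(y_0,0)(y-y_0)|\le K_1|\rho|+K_2|y-y_0|^2 .
\]
Define
\[
\Gamma=\max_{\tau\le T}\int_0^\tau\|G(\tau,\tau')\|\,\dd\tau',\quad
d_*=\min\Big(d,\frac1{2\Gamma K_2}\Big),\quad
\rho_*=\min\Big(\rho_1,\frac{d_*}{2\Gamma K_1}\Big).
\]
Let $|\rho|<\rho_*$.
For as long as $|y-y_0|\le d_*$, variation of constants gives $|y-y_0|\le\Gamma(K_1|\rho|+K_2d_*^2)<d_*$.
The solution therefore exists on all of $[0,T]$ and is holomorphic in $\rho$, and Cauchy's inequality gives $|y_j|\le d_*\rho_*^{-j}$ for $j\geq1$.
This proves the following.

\begin{theorem}
\label{th:1}
For $|\rho|<\rho_*$ and $0\le\tau\le T$, the series defined by (\ref{recursion}) converges to the exact solution of (\ref{MPD})--(\ref{SSC}), and
\[
\Big|\,y-\sum_{j\le k}\rho^jy_j\Big|\le d_*\,\frac{(|\rho|/\rho_*)^{k+1}}{1-|\rho|/\rho_*}\,.
\]
\end{theorem}

\subsection{First-Order Linear Momentum and Spin Components}

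Let $\bar e_A$ be parallel along the true worldline, with $\bar e_A(0)=e_A(0)$, and let $W_i=\int_0^\tau R_{i012}\,\dd\tau'$ be evaluated on the geodesic.
By (\ref{frame}) and (\ref{alpha}), $e_0=\bar e_0-\rho W_i\bar e_i$ and $e_i=\bar e_i-\rho W_i\bar e_0$ to first order, so that
\begin{align}
P/m&=\bar e_0-\rho\,W_i\,\bar e_i+O(\rho^2),\nonumber\\
S/s&=\bar e_1\wedge\bar e_2-\rho\;\bar e_0\wedge(W_1\bar e_2-W_2\bar e_1)+O(\rho^2).
\label{S1}
\end{align}
The worldline is displaced by $\rho\,\xi_i\bar e_i$, where $\dd^2\xi_i/\dd\tau^2+R_{i0j0}\,\xi_j=-R_{i012}$, as is known at linear order \cite{Bini}.

The correction to the spin tensor is thus algebraic in the correction to the momentum, and the further differential equation of \cite{Singh} is not needed.
In that work an extra power of the expansion parameter is inserted in the spin equation, which makes this correction parallel transported.
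By (\ref{S1}), that is true only if $R_{1012}=R_{2012}=0$ along the geodesic.

\section{Second-Order Dynamics in a Kerr Background}
\label{sec:4}

The radius $\rho_*$ depends on $T$.
To see what happens over long times, consider a Kerr black hole with mass $M$, rotation parameter $|a|<M$ and Killing-Yano tensor $Y$, and put
\begin{equation}
Q=Y_{\mu\nu}\,n^\mu U^\nu .
\end{equation}
R\"udiger's spin invariant is proportional to $msQ$, so a change of order $\rho$ in $Q$ is an effect of second order in the spin.

\subsection{Evolution of the Spin Invariant}

\paragraph{Curvature and Frame:}
Let $\epsilon_A$ be Carter's orthonormal frame, in the order $(t,r,\theta,\phi)$, with dual frame $\epsilon^A$.
Put $\sigma=\epsilon^2\wedge\epsilon^3$, $\eta=\epsilon^0\wedge\epsilon^1$ and $q=M/r^3$.
On the equatorial plane $Y=r\sigma$ and
\begin{equation}
R_{\mu\nu\alpha\beta}=-q\,(g_{\mu\alpha}g_{\nu\beta}-g_{\mu\beta}g_{\nu\alpha})+3q\,(\sigma_{\mu\nu}\sigma_{\alpha\beta}-\eta_{\mu\nu}\eta_{\alpha\beta}).
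\label{Riemann}
\end{equation}
For an equatorial geodesic with specific energy $E$ and angular momentum $L$, define
\[
\ell=L-aE,\qquad v=\ell/r,\qquad \gamma=\sqrt{1+v^2}.
\]
A boost of $(\epsilon_0,\epsilon_1)$ into $(\hat\epsilon_0,\hat\epsilon_1)$, which preserves $\sigma$ and $\eta$, brings $U$ to the form $\gamma\hat\epsilon_0+v\epsilon_3$.
Take $f_1=\hat\epsilon_1$, $f_2=\epsilon_2$ and $f_3=v\hat\epsilon_0+\gamma\epsilon_3$.
Up to antisymmetry, the only non-zero components of $\sigma$ and $\eta$ are then
\[
\sigma(f_2,f_3)=\gamma,\quad\sigma(f_2,U)=v,\quad\eta(f_3,f_1)=v,\quad\eta(U,f_1)=\gamma .
\]
It follows from (\ref{N}), (\ref{model}) and (\ref{Riemann}) that $Q=\ell n_2$ and
\[
\frac{DU}{\dd\tau}=-3\rho q\gamma v\,(n_2f_1+n_1f_2)+O(\rho^2),\qquad
\mathcal E_{ij}=q\;{\rm diag}\,(1-3\gamma^2,\,1+3v^2,\,1).
\]

\paragraph{Rate of Change:}
Because $\nabla Y$ is totally antisymmetric and $u-U=O(\rho^2)$, the derivative of $Y$ contributes only $O(\rho^2)$ to $\dd Q/\dd\tau$.
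The remaining terms are
\[
Y\Big(n,\frac{DU}{\dd\tau}\Big)=3\rho q\gamma^2\ell\,n_1n_3,\qquad
\kappa\rho\,Y(n\times\mathcal En,U)=-3\kappa\rho q\gamma^2\ell\,n_1n_3
\]
to leading order.
Introduce Mino time by $\dd\tau=r^2\dd\lambda$, and let $Z=\gamma\,(n_1-in_3)$.
Then
\begin{equation}
\frac{\dd Q}{\dd\lambda}=\rho\,\mathcal K\,v\im Z^2+O(\rho^2),\qquad\mathcal K=\tfrac32(\kappa-1)M .
\label{Qdot}
\end{equation}
The factor $\kappa-1$ agrees with \cite{CDV,Ramond1}.
To find $Q$ to order $\rho$, it suffices to evaluate the right-hand side on the geodesic, with $n$ parallel transported.

\subsection{Reduction to the Lam\'e Equation}

\paragraph{Geodesic Motion:}
Let a prime denote $\dd/\dd\lambda$, and put
\[
b=a+\ell E,\qquad c=\ell^2+a^2+2a\ell E,\qquad h=M\ell .
\]
Since $b^2-c=\ell^2(E^2-1)$, the radial geodesic equation can be written as
\begin{equation}
v'^2=b^2+(1+v^2)(2hv-c),\qquad v''=3hv^2-cv+h .
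\label{radial}
\end{equation}
An {\em eccentric bound} geodesic has $\ell\ne0$, $E^2<1$ and three distinct positive roots $1/r$ of this cubic, and it oscillates between the two smallest.
A {\em homoclinic} geodesic is the limit in which the two largest roots coincide, at $v=v_0$.
In both cases $b\ne0$, since otherwise the cubic would have only one real root.

Take $\lambda=0$ at apastron, where $v=v_a$.
Then
\[
v=\frac2h\,\wp(\lambda-i\Lambda')+\frac c{6h}
\]
is even in $\lambda$, with real period $\Lambda$ and imaginary period $2i\Lambda'$.
In the homoclinic case $v=v_0-(v_0-v_a)\,{\rm sech}^2k\lambda$, with $4k^2=6hv_0-c$, $\Lambda=\infty$ and $\Lambda'=\pi/2k$.

\paragraph{Spin Precession:}
Marck's solution for parallel transport \cite{Marck}, restricted to the equator, states that $f_2$ is parallel and that $Df_1/\dd\lambda=\psi'f_3$ and $Df_3/\dd\lambda=-\psi'f_1$, where
\[
\psi'=\frac b{1+v^2},\qquad\psi(0)=0 .
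\]
Hence $n_2=\chi$ is constant, and for some initial phase $\psi_0$,
\begin{equation}
Z=\sqrt{1-\chi^2}\;e^{i\psi_0}z(\lambda),\qquad z=\gamma\,e^{i\psi},\qquad\frac{z'}z=\frac{vv'+ib}{1+v^2}.
\label{z}
\end{equation}
Since $\gamma^2\psi'$ is constant, $z''/z=\gamma''/\gamma-\psi'^2=(v'^2-b^2)/\gamma^4+vv''/\gamma^2$.
Substituting (\ref{radial}) gives
\begin{equation}
z''=(3hv-c)\,z=\big[\,6\wp(\lambda-i\Lambda')-\tfrac12c\,\big]\,z ,
\label{Lame}
\end{equation}
which is Lam\'e's equation of degree two \cite{WW}.

\paragraph{Behaviour at the Pole:}
Put $\delta=\lambda-i\Lambda'$.
The coefficient in (\ref{Lame}) is even in $\delta$, with leading term $6/\delta^2$.
There is therefore an even solution $z_e=\delta^{-2}[1+O(\delta^2)]$ and an odd solution $z_o=\delta^3[1+O(\delta^2)]$, with $z_ez_o'-z_oz_e'=5$.
The same is true at every pole, so $z$ is meromorphic in the whole plane.
On the real axis $\tilde z(\lambda)\equiv z(-\lambda)$ is the complex conjugate of $z$, which implies that everywhere
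\begin{equation}
z\tilde z=1+v^2,\qquad\tilde zz'-z\tilde z'=2ib .
\label{products}
\end{equation}
The first relation shows that $z$ has a double pole at each pole of $v$.

Because $z'/z$ has period $2i\Lambda'$, the ratio $z(\lambda+2i\Lambda')/z(\lambda)$ is constant.
It equals the limit of $z(it)/z(-it)=e^{2i\psi(it)}$ as $t\to\Lambda'$.
Thus
\begin{equation}
z(\lambda+2i\Lambda')=e^{-\Theta}z(\lambda),\qquad\Theta=2\int_0^{\Lambda'}\frac{b\,\dd t}{1+v(it)^2}\,.
\label{Theta}
\end{equation}
Here $v(it)$ is real, so $\Theta$ is real and non-zero.

Now write $z=Az_e+Bz_o$ near $\delta=0$.
By (\ref{Theta}), $\tilde z=e^{\Theta}(Az_e-Bz_o)$ there.
Then (\ref{products}) gives $A^2z_e^2-B^2z_o^2=e^{-\Theta}(1+v^2)$ and $5AB=ib\,e^{-\Theta}$, and consequently
\begin{equation}
z^2=e^{-\Theta}\Big[\,1+v^2+\frac{2ib}5\,\delta+O(\delta^3)\Big].
\label{key}
\end{equation}
This expansion determines all the integrals needed below.

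\subsection{Closed-Form Solution}

\paragraph{Fourier Coefficients:}
For an eccentric bound geodesic, let $\Psi=\psi(\Lambda)$ be the precession angle per radial period.
Since $z(\lambda+\Lambda)=e^{i\Psi}z(\lambda)$,
\[
vz^2=\sum_{j=-\infty}^\infty C_j\,e^{i\omega_j\lambda},\qquad\omega_j=\frac{2(\Psi-j\pi)}\Lambda .
\]
Integrate $vz^2e^{-i\omega_j\lambda}$ around the rectangle with corners $\pm\Lambda/2$ and $\pm\Lambda/2+2i\Lambda'$.
The vertical sides cancel, and the only pole enclosed is $\delta=0$.
By (\ref{Theta}) and (\ref{key}),
\begin{equation}
\Lambda C_j\sinh(\Theta-\omega_j\Lambda')=\pi i\mathop{\rm Res}_{\delta=0}\Big[\Big(v+v^3+\frac{2ib}5\,v\,\delta\Big)e^{-i\omega_j\delta}\Big].
\label{contour}
\end{equation}
Differentiating (\ref{radial}) twice more gives
\[
30h^2(v+v^3)=v''''+5cv''+(4c^2+12h^2)\,v+{\rm const}.
\]
The principal part of $v$ is $2/(h\delta^2)$, so the $p$th derivative of $v$ contributes $-2(i\omega_j)^{p+1}/h$ to the residue.
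The last term in (\ref{contour}) contributes $4ib/5h$.
It follows that
\begin{equation}
C_j=\frac{\pi\,\big[\,\omega_j(\omega_j^2-c)(\omega_j^2-4c)+12h^2(\omega_j-b)\,\big]}{15\,h^3\,\Lambda\,\sinh(\Theta-\omega_j\Lambda')}\,.
\label{Cj}
\end{equation}

The denominator cannot vanish.
If it did, $z^2e^{-i\omega_j\lambda}$ would be an elliptic function.
By (\ref{z}), the zeros of $z$ in a period cell are simple and lie at $(v,v')=\pm(i,b)$.
By Abel's theorem, twice the sum of their values of $\delta$ would be a period.
The chord $v'=-ibv$ through these two points would then meet the cubic (\ref{radial}) again at a point with $v'=0$.
In fact it meets the cubic at $v=\ell^2(1-E^2)/2h\ne0$, where $v'\neq0$.

Integration of (\ref{Qdot}) now gives the following result.

\begin{theorem}
\label{th:2}
In any model, let the particle start at the apastron of an eccentric bound equatorial Kerr geodesic, with arbitrary spin orientation $(\chi,\psi_0)$.
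Then, uniformly on bounded intervals of $\lambda$,
\begin{equation}
Q(\lambda)=\ell\chi+\rho\,\mathcal K\,(1-\chi^2)\sum_{j}C_j\,\frac{\cos2\psi_0-\cos(2\psi_0+\omega_j\lambda)}{\omega_j}+O(\rho^2),
\label{Qsol}
\end{equation}
with $C_j$ given by (\ref{Cj}).
A term with $\omega_j=0$ is read as $C_j\lambda\sin2\psi_0$.
Such a term occurs exactly when $\Psi$ is a multiple of $\pi$, and the change in $Q$ over one radial period is then
\begin{equation}
\Delta Q=\frac{6\pi}5\,(1-\kappa)\,\rho\;\frac{a+\ell E}{\ell}\;\frac{(1-\chi^2)\sin2\psi_0}{\sinh\Theta}+O(\rho^2).
\label{kick}
\end{equation}
\end{theorem}

The constants $\Lambda$, $\Lambda'$, $\Psi$ and $\Theta$ are complete elliptic integrals, and the $C_j$ decay exponentially in $|j|$.

\paragraph{Loss of the Invariant:}
Homoclinic geodesics exist for every $|a|<M$ \cite{Levin}.
As one of them is approached through bound geodesics, $\Lambda\to\infty$ and hence $|\Psi|\to\infty$.
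There are therefore infinitely many resonances, and for $\kappa\ne1$ the amplitude in (\ref{kick}) is non-zero at each of them.

Poincar\'e's criterion, as used in \cite{Ramond2}, can now be applied without any numerical input.
Let $\hat E$ and $\hat J_z$ be the conserved energy and axial angular momentum from (\ref{charge}).
Let $K$ be R\"udiger's extension of the Carter constant, for which $\dd K/\dd\tau=O(\rho^2)$ whatever the value of $\kappa$ \cite{Rudiger,CDV}.
Suppose that
\[
F=F_0(\hat E,\hat J_z,K,Q)+\rho F_1(x,U,n)
\]
satisfies $\dd F/\dd\tau=o(\rho)$, where $F_0$ and $F_1$ are continuously differentiable and $F_1$ is stationary and axisymmetric.
After two radial periods of a resonant geodesic, the state returns to itself up to translations in $t$ and $\phi$.
Thus $F_1$ drops out of the total change in $F$ at order $\rho$, and (\ref{kick}) forces $\partial F_0/\partial Q=0$ on that geodesic for all $\chi$.
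In particular, {\em for every $|a|<M$ and every $\kappa\ne1$, no correction $F_1$ of any functional form extends R\"udiger's spin invariant to second order.}

\paragraph{Homoclinic Limit:}
On a homoclinic geodesic put $\nu=b/(1+v_0^2)$.
As $\re\lambda\to\pm\infty$, $z'/z$ tends exponentially to $i\nu$, so (\ref{Theta}) gives $\Theta=\pi\nu/k$.
For the same reason the integrand of
\[
I=\int_{-\infty}^\infty\Big[\,vz^2-\frac{v_0}{2i\nu}\,(z^2)'\Big]\dd\lambda
\]
decays exponentially at both ends of the strip $0\le\im\lambda\le2\Lambda'$.
It is multiplied by $e^{-2\Theta}$ across the strip.
Neither $(z^2)'$ nor the even function $v+v^3$ has a residue at $\delta=0$, so by (\ref{key}) the residue of the integrand is $4ib\,e^{-\Theta}/5h$.
Therefore
\begin{equation}
I=-\frac{4\pi b}{5h\,\sinh(\pi\nu/k)}\,.
\label{I}
\end{equation}

\section{Transition to Chaos in a Schwarzschild Background}
\label{sec:5}

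Let $a=0$, and let $\hat J$ be the magnitude of the conserved total angular momentum.
For $4M<r_0<6M$, the unstable circular geodesic of radius $r_0$ has
\[
E_0=\frac{r_0-2M}{\sqrt{r_0(r_0-3M)}},\qquad L_0=\frac{\sqrt M\,r_0}{\sqrt{r_0-3M}},
\]
and it possesses a homoclinic geodesic.
For this geodesic $\nu^2=Mr_0$ and $4k^2=L_0^2\,(6M/r_0-1)$, so that
\begin{equation}
\Theta=2\pi\sqrt{\frac{r_0-3M}{6M-r_0}}\,.
\label{ThetaS}
\end{equation}
Put $\beta=L_0\,(r_0-3M)/r_0^3$, which is positive.

\begin{theorem}
\label{th:3}
Consider any model with $\kappa\ne1$, in particular the exact pole-dipole equations, reduced by time translations and rotations.
For each $r_0\in(4M,6M)$ and $\chi\in(-1,1)$ there is a $\rho_0>0$ with the following property.
If $0<\rho<\rho_0$, the flow on the level $\hat J=L_0$, $\hat E=E_0+\beta\chi\rho$ has a hyperbolic periodic orbit whose stable and unstable manifolds intersect transversally.
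At apastron, and at equal spin phase $\psi_0$, these manifolds are separated by
\begin{equation}
Q^u-Q^s=\frac{6\pi}5\,(1-\kappa)\,\rho\,E_0\,\frac{(1-\chi^2)\sin2\psi_0}{\sinh\Theta}+O(\rho^2),
\label{split}
\end{equation}
with $\Theta$ given by (\ref{ThetaS}).
\end{theorem}

The standard Melnikov theorem does not apply directly, since the spin is a dynamical variable and the energy does not constrain it when $\rho=0$.
The proof occupies the next four paragraphs.

\paragraph{Reduced Phase Space:}
Any state with orbital angular momentum $L>0$ can be rotated into an equatorial one.
The frame $f_i$ and equation (\ref{Qdot}) are therefore available at every such state, with $\ell=L$.
Modulo the symmetries, the state is described by $(r,U^r,L,n_i)$.
For $\zeta=\partial_t$ one has $\nabla_\mu\zeta_\nu=(M/r^2)\,\eta_{\mu\nu}$, and for $\zeta=\partial_\phi$ on the equator one has $\nabla\zeta=\sqrt{1-2M/r}\;\epsilon^1\wedge\epsilon^3$.
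The other two components of the angular momentum are $O(\rho)$ at an equatorial state, so they affect $\hat J$ only at $O(\rho^2)$.
Hence (\ref{charge}) gives
\begin{equation}
\hat E=E-\rho\,\frac{ML}{r^3}\,n_2+O(\rho^2),\qquad\hat J=L-\rho\,E\,n_2+O(\rho^2),
\label{EJ}
\end{equation}
where $E^2=(U^r)^2+(1-2M/r)(1+L^2/r^2)$.
In a compact region around the homoclinic geodesic, the condition $\hat J=L_0$ can be solved for $L$.
This leaves a flow in the four variables $(r,U^r,n)$, $n\in S^2$, that is smooth in $\rho$.

\paragraph{The Periodic Orbit:}
For $\rho=0$ the sphere $\Sigma_0=\{r=r_0,\ U^r=0\}$ is invariant.
The flow on it is a rigid rotation about $f_2$, and the normal dynamics is a saddle.
The persistence theorem for compact normally hyperbolic manifolds \cite{Fenichel,HPS} then gives an invariant sphere $\Sigma_\rho$, at a distance $O(\rho)$ from $\Sigma_0$.
Through each of its points pass one-dimensional stable and unstable fibres, along which orbits converge at an exponential rate uniform in $\rho$.
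Since the tangential exponents vanish at $\rho=0$, the sphere and its fibres are $C^p$ in the base point and in $\rho$, for any fixed $p$ and small enough $\rho$.

The function $E$ is stationary in $(r,U^r)$ on $\Sigma_0$, and $E\,\partial E/\partial L=(1-2M/r)L/r^2$.
It follows from (\ref{EJ}) that
\[
\hat E\big|_{\Sigma_\rho}=E_0+\rho\beta\,n_2+O(\rho^2).
\]
Thus $(\hat E-E_0)/\beta\rho$ is a conserved function on $\Sigma_\rho$ that extends smoothly to $\rho=0$, where it equals $n_2$.
Its level set at the value $\chi$ is a circle $\mathcal C_\rho$, on which the spin phase increases.
This circle is a periodic orbit with bounded period, depending smoothly on $\rho$.
For $\rho\ne0$ the differential of $\hat E$ does not vanish along $\mathcal C_\rho$.
The energy level is then a three-dimensional manifold near $\mathcal C_\rho$ and near all orbits asymptotic to it, and $\mathcal C_\rho$ is hyperbolic within this level.
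Its stable and unstable manifolds are the unions of the fibres through its points.

\paragraph{Co-ordinates at Apastron:}
Near the apastron of the homoclinic geodesic, the surface $U^r=0$ is transverse to the flow and $\partial E/\partial r\ne0$.
The energy therefore determines $r$, and $n$ is a co-ordinate on the intersection of this surface with the energy level.
Define the phase $\psi_0$ there as the argument of $Z$, and define on the whole reduced space
\[
\tilde Q=Q-\rho\,\mathcal K\im\Big(\frac{v_0}{2i\nu}\,Z^2\Big).
\]
Since $\tilde Q=L_0n_2+O(\rho)$, the pair $(\tilde Q,\psi_0)$ is also a co-ordinate system near $n_2=\chi$.
The outward branches of the two manifolds first meet the surface in curves that reduce to $n_2=\chi$ at $\rho=0$.
These curves are therefore graphs $\tilde Q=\tilde Q^{u}(\psi_0,\rho)$ and $\tilde Q=\tilde Q^{s}(\psi_0,\rho)$ of class $C^p$, which coincide at $\rho=0$.
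It follows that $D=(\tilde Q^u-\tilde Q^s)/\rho$ is of class $C^{p-1}$ up to and including $\rho=0$.

\paragraph{Evaluation of the Splitting:}
Let $y$ denote a point of the reduced space.
By (\ref{Qdot}), $\dd\tilde Q/\dd\tau=\rho\,g(y,\rho)$ with $g$ smooth and
\[
r^2g(y,0)=\mathcal K\im\Big[\,vZ^2-\frac{v_0}{2i\nu}\,(Z^2)'\Big],
\]
where the prime is taken along the flow at $\rho=0$.
This expression vanishes on $\Sigma_0$.
Hence $g=O(\rho)$ on $\mathcal C_\rho$, and $\tilde Q$ varies by only $O(\rho^2)$ around $\mathcal C_\rho$.

Let $y^u(\tau)$ and $y^s(\tau)$ be the orbits on the two manifolds that cross the apastron surface at $\tau=0$ with phase $\psi_0$.
Let $y^-(\tau)$ and $y^+(\tau)$ be the orbits on $\mathcal C_\rho$ to which they converge in the past and in the future, respectively.
Then
\[
D=\int_{-\infty}^0\big[g(y^u,\rho)-g(y^-,\rho)\big]\dd\tau+\int_0^\infty\big[g(y^s,\rho)-g(y^+,\rho)\big]\dd\tau+O(\rho).
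\]
Both integrands decay exponentially, uniformly in $\rho$.
As $\rho\to0$, $g(y^\pm,\rho)\to0$, while $y^u$ and $y^s$ tend to the homoclinic geodesic with the spin (\ref{z}).
Dominated convergence and (\ref{I}) give
\[
D(\psi_0,0)=\mathcal K\,(1-\chi^2)\,I\sin2\psi_0=\frac{6\pi}5\,(1-\kappa)\,E_0\,\frac{(1-\chi^2)\sin2\psi_0}{\sinh\Theta}\,,
\]
where $b/h=E_0/M$ has been used.
For $\kappa\ne1$ this function has four simple zeros.
They persist for small $\rho$ by the implicit function theorem, and each is a transverse intersection.
Finally, $y^u(0)-y^s(0)=O(\rho)$, so replacing $\tilde Q$ by $Q$ changes the separation only by $O(\rho^2)$.
This gives (\ref{split}) and completes the proof. \hfill$\square$

\paragraph{Consequences:}
By the Smale-Birkhoff theorem \cite{Moser}, a transverse homoclinic orbit implies that some iterate of the return map has a compact hyperbolic invariant set on which it is conjugate to the full shift on two symbols.
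The reduced flow therefore has positive topological entropy and infinitely many periodic orbits, all close to the bound homoclinic geodesic.
If the model is analytic, as the pole-dipole equations are, there is also no non-constant analytic first integral on a connected neighbourhood, within this level, of the periodic and homoclinic orbits \cite{Moser}.
The critical spin found in \cite{Suzuki} is thus not a threshold for the existence of chaos.

\section{Conclusion}
\label{sec:6}

The spin expansion of the MPD equations converges on any finite interval for small enough spin, and each of its terms follows from the geodesic deviation propagator.
A small M{\o}ller radius does not, however, make the motion regular for all time.
About equatorial Kerr geodesics, the second-order evolution of the spin invariant is given by (\ref{Cj}) and (\ref{Qsol}), and for $\kappa\ne1$ it is secular at every resonance $\Psi=j\pi$.
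In Schwarzschild space-time the same calculation gives the splitting (\ref{split}) and proves the existence of chaotic orbits.
Terms of third and higher order in the spin cannot restore integrability for small $\rho$, since Theorem~\ref{th:3} holds whatever they are.

Several questions remain open.
The bound $\rho_0$ is not explicit, and nothing is claimed about the measure of the chaotic set.
For $a\ne0$ the loss of the invariant is proved but a horseshoe is not, since the polar motion adds a degree of freedom that would have to be controlled for all time.
For $\kappa=1$ the splitting vanishes at this order, in agreement with \cite{CDV,Ramond1}.
It would be interesting to see whether the expansion (\ref{key}) also gives a closed form for the fifth-order obstruction found numerically in \cite{Ramond2}.

\end{document}
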